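\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\Cnt}{\mathbf{Cnt}}
\newcommand{\CC}{\mathbf{CC}}
\newcommand{\BCC}{\mathbf{BCC}}
\newcommand{\GMC}{\mathbf{GMC}}
\newcommand{\PV}{\mathbf{PV}}
\newcommand{\PVRM}{\mathbf{PVRM}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Sl}{\mathbf{Sl}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\smi}{\mathsf{smi}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\pv}[1]{\llbracket #1\rrbracket}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
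\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{More on the atoms of the algebraic lattices of $\mathfrak q$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the atoms of the six lattices of $\q$-theory left unresolved by Egri-Nagy, Jackson, Rhodes and Steinberg. Contrary to their conjecture, $\GMC^+$ has infinitely many atoms. We describe them all and show that they can be recognized algorithmically.
\end{abstract}

\maketitle

\section{Introduction}

Our terminology is that of Rhodes and Steinberg \cite[Chapter~2]{RS}.

The $\q$-theory of finite semigroups studies lattices of continuous operators on the lattice $\PV$ of pseudovarieties, along with the lattices of classes of relational morphisms that define these operators. Egri-Nagy, Jackson, Rhodes and Steinberg \cite{EJRS} asked for the atoms of these lattices and found many of them. In particular, they matched the atoms of $\Cnt(\PV)^+$ with the compact strictly meet irreducible ($\smi$) pseudovarieties, and constructed infinitely many such pseudovarieties.

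Six lattices remain unresolved in their tables. They guessed that $\CC^+$ and $\CC^{(+)}$ have no atoms, and left $\BCC^+$ and $\PVRM^+$ open. They reduced the question for $\PVRM^{(+)}$ to that for $\GMC^+$. For $\GMC^+$ they found one atom, the operator $1\vee\Sl\colon\V\mapsto\V\vee\Sl$, where $\Sl$ is the pseudovariety of semilattices, and conjectured that there is no other.

We settle all six cases; see Figure~\ref{fig}. The main result is the description of all atoms of $\GMC^+$ in Theorem~\ref{thm:main}. Apart from $1\vee\Sl$, they correspond bijectively to certain $\smi$ pseudovarieties that we call rigid. There are infinitely many of these (Theorem~\ref{thm:infinite}), so the conjecture is false. The description is effective (Theorem~\ref{thm:decide}).

\begin{figure}[ht]
\begin{tabular}{|l|p{2.7cm}|p{6.2cm}|}
\hline
Lattice & Atoms, in \cite{EJRS} & Atoms\\
\hline\hline
$\CC^+$, $\CC^{(+)}$ & guessed: none & none (Theorem~\ref{thm:none})\\
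\hline
$\BCC^+$, $\PVRM^+$ & open & none (Theorem~\ref{thm:none})\\
\hline
$\GMC^+$ & conjectured: only $1\vee\Sl$ & $1\vee\Sl$, and one for each rigid pseudovariety (Theorem~\ref{thm:main})\\
\hline
$\PVRM^{(+)}$ & as for $\GMC^+$ & the least $\q$-preimages in $\PVRM^{(+)}$ of the atoms of $\GMC^+$\\
\hline
\end{tabular}
\caption{The six lattices.}\label{fig}
\end{figure}

The proof has two ingredients. The first is a classification of the $\smi$ pseudovarieties that do not contain the pseudovariety $\N$ of all finite nilpotent semigroups (Theorem~\ref{thm:smi}). This extends the sufficient condition of \cite[Proposition~4.9]{EJRS}, and corrects it in one case. The second is a compactness argument showing that an atom forces a certain relatively free profinite semigroup to be finite.

In the last section we return to $\Cnt(\PV)^+$. We show that the three compact $\smi$ pseudovarieties in two variables found in \cite{EJRS} are the only ones. For each larger number of variables we give a compact $\smi$ not covered by \cite[Proposition~4.9]{EJRS}, which answers a question at the end of that paper. We do not determine all compact $\smi$ pseudovarieties. Other work on irreducibility in $\PV$, such as \cite{AK,LR,LRS}, concerns joins, and we know of no earlier progress on the questions treated here.

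\section{Preliminaries}

Relational morphisms are written on the right. Operators, substitutions and evaluations are written on the left. The pseudovariety generated by $S$ is $(S)$.

\subsection{Relational morphisms and operators}
A \emph{division} is a relational morphism under which each element of the codomain has at most one preimage, and $\D$ is the class of all divisions. A class of relational morphisms lies in $\CC$ if it contains the identity map of the trivial semigroup and is closed under finite products, under composition with divisions on either side, and under passing to a smaller relational morphism with the same domain and codomain. It lies in $\PVRM$ if it is also closed under corestriction. Of the lattice $\BCC$ of Birkhoff continuously closed classes we use only that it is closed under intersection and that $\PVRM\subseteq\BCC\subseteq\CC$. For these lattices the superscript $+$ denotes the interval above $\D$. The superscript $(+)$ denotes the interval above the largest class that $\q$ sends to the identity operator $1$. In $\CC$ this class is
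\[
M(1)=\{f\colon S\to T\mid S\in(T)\}.
\]

The lattice $\GMC^+=\PVRM^+\q$ consists of the continuous operators $\alpha\geq1$ that satisfy the \emph{generalized Malcev condition}: whenever $S\in\alpha(\V)$, there is a relational morphism $\varphi\colon S\to T$ with $T\in\V$ and
\begin{equation}\label{eq:gmc}
U\varphi^{-1}\in\alpha((U))\quad\text{for all }U\leq T.
\end{equation}
Finite meets in $\GMC^+$ are pointwise. We say that $\alpha$ \emph{moves} $\V$ if $\alpha(\V)\neq\V$. As in \cite{EJRS}, the operator $P(S,T)$ sends $\V$ to $\V\vee(S)$ if $T\in\V$, and fixes $\V$ otherwise.

\subsection{Words and pseudowords}
See \cite{Alm} for background. A \emph{pseudoword} is an element of a free profinite semigroup $\widehat{X^+}$ with $X$ finite. It is \emph{infinite} if it is not a word. In a finite semigroup, each value of an infinite pseudoword has the form $aeb$ with $e$ idempotent. We write $\con(p)$ for the content of $p$, $|p|\leq\infty$ for its length, and $\equiv$ for equality of pseudowords. The free pro-$\V$ semigroup on $X$ is $F_X(\V)$. The \emph{$\V$-class} of $p$ consists of all $q$ such that $\V$ satisfies $p=q$. A word is an \emph{isoterm} for $\V$ if its class is a singleton.

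A \emph{renaming} is a substitution that maps letters injectively to letters; we use the same term for the image of a word under such a substitution. For words $u,w$, write $u\preceq w$ if $w\equiv a\theta(u)b$ for some substitution $\theta$ by nonempty words and some possibly empty words $a,b$. Write $u\prec w$ if, in addition, $w$ is not a renaming of $u$. If $u\preceq w$ and $|u|=|w|$, then $|\con(w)|\leq|\con(u)|$, with equality only if $w$ is a renaming of $u$.

For a finite set $K$ of words, let $A_K$ be its syntactic semigroup, which is finite and nilpotent. The following is immediate from the definition of $A_K$.

\begin{fact}\label{fact:syn}
We have $A_K\in\V$ if and only if $K$ is a union of $\V$-classes. For $\V=\pv{p=q}$, this holds if and only if $a\theta(p)b\in K\Leftrightarrow a\theta(q)b\in K$ for all $a,b,\theta$ as above. In particular, if a word $w$ is not an isoterm for $\pv{p=q}$, then one of $p,q$ is a word $\preceq w$.
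\end{fact}

\begin{lemma}\label{lem:pump}
Let $u$ be a word.
\begin{enumerate}
\item If $\V$ satisfies $u=v$, where $v$ is a word with $\con(v)\neq\con(u)$ or $u\prec v$, then the $\V$-class of $u$ contains an infinite pseudoword.
\item If the class of $u$ contains an infinite pseudoword, then it contains one with content $\con(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If a letter $z$ occurs on one side only, substitute $z^\omega$ for it. Otherwise $v\equiv a\theta(u)b$ has the same content as $u$ and is longer. Put
\begin{equation}\label{eq:iterate}
u_0\equiv u,\qquad u_{j+1}\equiv a\theta(u_j)b.
\end{equation}
These words lie in the class of $u$, have content $\con(u)$, and strictly increase in length. Take a limit point.

(2) Let $w$ be an infinite member of the class. After substituting a letter of $u$ for each letter not in $u$, we have $\con(w)\subseteq\con(u)$. If some letter $z$ of $u$ is missing from $w$, use instead the result of substituting $z^\omega$ for $z$ in $u$.
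\end{proof}

\subsection{Irreducibility}
A pseudovariety $\V$ is $\smi$ exactly when there is a least pseudovariety $\V^*$ properly containing it. We call a pseudoidentity \emph{critical} for $\V$ if it holds in $\V$ and fails in $\V^*$. Critical pseudoidentities exist by Reiterman's theorem, and they are precisely the pseudoidentities that define $\V$.

If $S\notin\W$, then Zorn's lemma gives a pseudovariety that is maximal subject to containing $\W$ and omitting $S$, and this pseudovariety is $\smi$. If $S\in\alpha(\W)$, then $\alpha$ moves it.

\section{Lattices with no atoms}

\begin{theorem}\label{thm:none}
The lattices $\CC^+$, $\BCC^+$, $\PVRM^+$ and $\CC^{(+)}$ have no atoms.
\end{theorem}
\begin{proof}
For the first three lattices it suffices, given $\R\in\CC$ with $\R>\D$, to find $\Q\in\PVRM$ with $\D<\R\cap\Q<\R$. Choose $f\colon S\to T$ in $\R$, distinct $s,s'\in S$, and $t\in sf\cap s'f$. Choose $n$ with $t^n=t^{2n}$. Let $\Q$ consist of the relational morphisms under which every element $b$ of the codomain with $b^n=b^{2n}$ has at most one preimage. If a division relates $b$ to $c$ and $c^n=c^{2n}$, then $b^n=b^{2n}$. So $\Q$ is closed under composition with divisions on the right. The other axioms are clear. Thus $\Q\in\PVRM^+$, and $f\notin\Q$.

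It remains to find a member of $\R\cap\Q$ that is not a division. Let $C=\langle c\mid c^{2n}=c^{2n+1}\rangle$ and let $Z=\{z,z',0\}$ be a null semigroup. The subsemigroup of $S\times C$ generated by $(s,c)$ and $(s',c)$ maps onto $Z$, with the generators going to $z,z'$ and everything else to $0$. Inverting this map gives a division $d\colon Z\to S\times C$, and $g=d(f\times1_C)$ lies in $\R$. It relates both $z$ and $z'$ to $(t,c)$, so $g\notin\D$. Any element with two preimages under $g$ has second coordinate $c$, and $c^n\neq c^{2n}$. Hence $g\in\Q$.

Now let $\R>M(1)$ in $\CC$, and choose $f\colon S\to T$ in $\R$ with $S\notin(T)$. Let $\Q$ consist of $M(1)$ and all relational morphisms whose codomain has more than $|T|$ elements. The closure operations cannot decrease the size of a codomain, except to make it empty, so $\Q\in\CC$. Clearly $f\notin\Q$. Embed $T$ in $T'$, where $T'=T\times T$ if $T$ is nontrivial, and otherwise $T'$ is a group of prime order greater than $|S|$. Then $S\notin(T')$. So $f$, followed by this embedding, lies in $\R\cap\Q$ but not in $M(1)$. Thus $M(1)<\R\cap\Q<\R$.
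\end{proof}

\section{$\smi$ pseudovarieties}

The use of a nilpotent semigroup to produce a unique cover comes from \cite{RS} and \cite[Proposition~4.9]{EJRS}; the latter extends joint work with M.~Sapir. Permutation groups acting on words are also a familiar tool for lattices of semigroup varieties; see \cite{SVV}.

\begin{theorem}\label{thm:smi}
The $\smi$ pseudovarieties not containing $\N$ are precisely the following.
\begin{enumerate}
\item[(i)] $\pv{u=v}$, where $u,v$ are $\preceq$-incomparable words with the same content.
\item[(ii)] $\pv{u=\pi(u)}$, where $u$ is a word and $\pi$ is a nontrivial permutation of $\con(u)$ of prime power order.
\item[(iii)] The maximal members of $\{\pv{u=w}\mid w\text{ infinite}\}$, where $u$ is a word.
\end{enumerate}
The unique cover is $\V\vee(A_K)$. Here $K=\{u\}$ in case \textup{(i)}. In case \textup{(ii)}, $K$ is the orbit of $u$ under the maximal subgroup of $\langle\pi\rangle$. In case \textup{(iii)}, $K$ is the orbit of $u$ under all permutations of $\con(u)$.
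\end{theorem}
\begin{proof}
Let $\V$ be on the list. Since $u$ is not an isoterm, $\N\not\subseteq\V$. Also, $K$ is not a union of $\V$-classes. By Fact~\ref{fact:syn}, it suffices to show that $K$ is a union of $\W$-classes whenever $\W>\V$. As $K$ is an orbit, we need only show that it contains the $\W$-class of $u$.

In case (i), Fact~\ref{fact:syn} shows that the $\V$-class of $u$ is $\{u,v\}$, because $a\theta(u)b\in\{u,v\}$ forces $a,b$ to be empty and $\theta$ to fix $\con(u)$, and likewise for $v$. Since $\W$ fails $u=v$, the $\W$-class of $u$ is $\{u\}$.

In case (ii), the $\V$-class of $u$ is, in the same way, its orbit under $\langle\pi\rangle$. The $\rho\in\langle\pi\rangle$ for which $\W$ satisfies $u=\rho(u)$ form a proper subgroup, which lies in the unique maximal subgroup.

In case (iii), the $\W$-class of $u$ has no infinite member, by maximality. By Lemma~\ref{lem:pump}, each member $w$ is a word with content $\con(u)$ for which $u\prec w$ fails. But $u\preceq w$ by Fact~\ref{fact:syn} applied to $\V$. So $w\in K$.

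Conversely, let $\V$ be $\smi$ with $\N\not\subseteq\V$. Then $\V^*\subseteq\V\vee\N$, so no critical pseudoidentity has two infinite sides. Let $u=v$ be critical.

Suppose that the $\V$-class of $u$ contains an infinite $w$. One of $u=w$ and $v=w$ is critical, say the first. Then $u$ is a word and $\V=\pv{u=w}$. If $\V\subseteq\pv{u=w'}$ with $w'$ infinite, then $\V^*$ satisfies $w=w'$. Hence $u=w'$ is critical and defines $\V$. This is case (iii).

Otherwise, Lemma~\ref{lem:pump} shows that $u,v$ are words with the same content, and that neither $u\prec v$ nor $v\prec u$. If they are incomparable, we are in case (i). If not, then $v\equiv\pi(u)$ for a permutation $\pi$. The group $\langle\pi\rangle$ is generated by elements of prime power order, so for one such element $\rho$ the identity $u=\rho(u)$ fails in $\V^*$. This identity is critical, and we are in case (ii).
\end{proof}

\begin{remark}
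Proposition~4.9 of \cite{EJRS} states that every nontrivial identity whose sides have equal length and content defines an $\smi$ pseudovariety. The restriction on the order in (ii) has to be added. For $u\equiv x_1\cdots x_5$ and $\pi=(x_1\,x_2)(x_3\,x_4\,x_5)$, the pseudovariety $\pv{u=\pi(u)}$ is the intersection of the strictly larger pseudovarieties $\pv{u=\pi^2(u)}$ and $\pv{u=\pi^3(u)}$. The compact examples of \cite{EJRS} are unaffected.
\end{remark}

By Lemma~\ref{lem:pump}(2), each $\V$ in Theorem~\ref{thm:smi} is defined by a law $u=v$ of the listed form in which $u$ is a word, $\con(u)=\con(v)=X$ and $|u|\leq|v|$. We call this a \emph{standard law}, and $|X|$ the \emph{rank} of $\V$. Part (3) below shows that the rank is well defined.

\begin{lemma}\label{lem:standard}
Let $u=v$ be a standard law for $\V$, with content $X$.
\begin{enumerate}
\item The $\V^*$-class of $u$ consists of renamings of $u$.
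\item Every word $p\prec u$ is an isoterm for $\V$.
\item One side of every critical pseudoidentity is a renaming of $u$.
\item If $\sigma$ substitutes pseudowords for the letters of $X$ and $\sigma(u)=\sigma(v)$ is critical, then $\sigma$ is a renaming.
\item If $F_X(\V)$ is finite, then $|X|\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) was shown above. For (2), let $p\preceq u$ be a non-isoterm. Then $u\preceq p$ or $v\preceq p$. So $|p|=|u|$ and $|\con(p)|=|X|$, whence $p$ is a renaming of $u$. A critical pseudoidentity defines $\V$, so one of its sides is $\preceq u$ by Fact~\ref{fact:syn}, and (3) follows from (2). In (4), one of $\sigma(u),\sigma(v)$ has length $|u|$ and $|X|$ distinct letters, which forces $\sigma$ to be a renaming. Finally, if $u\equiv x^a$, then $\V$ is of type (iii) and satisfies $x^a=x^{a+\omega}$. By maximality it equals $\pv{x^a=x^{a+\omega}}$, which contains all finite cyclic groups. This gives (5).
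\end{proof}

\section{Atoms of $\GMC^+$}

\begin{definition}\label{def:rigid}
Let $\V$ be $\smi$ with $\N\not\subseteq\V$, and let $u=v$ be a standard law with content $X$. Put $F=F_X(\V)$ and $F^*=F_X(\V^*)$, and let $f\colon F^*\to F$ be the natural map. We call $\V$ \emph{rigid} if $F$ is finite and
\begin{enumerate}
\item[(R1)] $Uf^{-1}\in(U)$ for every proper subsemigroup $U$ of $F$;
\item[(R2)] every pseudoidentity $p=q$ of $F$ with $p\prec u$ holds in $F^*$.
\end{enumerate}
\end{definition}

If $F$ is finite then so is $F^*$, because $\V^*=\V\vee(A_K)$. In that case $F$ maps onto the free semilattice on $X$ and $|X|\geq2$, so the two sides of any pseudoidentity of $F$ have the same content. Proposition~\ref{prop:rigid} will show that rigidity does not depend on the choice of standard law.

\begin{theorem}\label{thm:main}
The atoms of $\GMC^+$ are $1\vee\Sl$ and the operators $P(F^*,F)$, where $\V$ ranges over the rigid pseudovarieties. These operators are pairwise distinct.
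\end{theorem}

By \cite[Proposition~3.18 and Section~3.1]{EJRS}, this also determines the atoms of $\PVRM^{(+)}$, as recorded in Figure~\ref{fig}.

\subsection{Proof of Theorem~\ref{thm:main}}
For a surjective homomorphism $g\colon S\to T$ of finite semigroups, define
\[
\alpha_g(\W)=\W\vee\bigvee\{(Ug^{-1})\mid U\leq T,\ U\in\W\}.
\]
An \emph{$X$-generated} semigroup is a finite semigroup $S$ with a given continuous surjective homomorphism $\psi_S\colon\widehat{X^+}\to S$. We say that $T$ is \emph{above} $T_0$ if $\psi_{T_0}$ factors through $\psi_T$. The image of $(\psi_S,\psi_T)$ in $S\times T$ is denoted $S\times_XT$.

\begin{lemma}\label{lem:generate}
\begin{enumerate}
\item Each $\alpha_g$ lies in $\GMC^+$.
\item Let $\alpha\in\GMC^+$ and let $S\in\alpha(\V)$ be $X$-generated. There is an $X$-generated $T_0\in\V$ such that $S\in\alpha((T_0))$ and, for every $T$ above $T_0$, the projection $g_T\colon S\times_XT\to T$ satisfies $\alpha_{g_T}\leq\alpha$.
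\end{enumerate}
\end{lemma}
\begin{proof}
(1) Continuity is clear. The relational morphisms satisfying \eqref{eq:gmc} for $\alpha_g$ include the identity maps and the restrictions $Ug^{-1}\to U$ of $g$. They are closed under products and under composition with divisions on the left. Each member of $\alpha_g(\W)$ divides some $A\times\prod U_ig^{-1}$ with $A,U_i\in\W$, and so has such a relational morphism to $A\times\prod U_i\in\W$.

(2) Take $\varphi$ as in \eqref{eq:gmc}. For each $x\in X$ choose an element related to $\psi_S(x)$, and let these elements generate $T_0$. Then $S=T_0\varphi^{-1}\in\alpha((T_0))$. If $U\leq T$ has image $U_0$ in $T_0$, then $Ug_T^{-1}\leq U_0\varphi^{-1}\times U\in\alpha((U))$.
\end{proof}

If $\alpha$ is an atom, then enlarging $T$ cannot produce a smaller nontrivial operator. This has the following consequence.

\begin{lemma}\label{lem:finite}
Let $\alpha$ be an atom of $\GMC^+$ and let $S\in\alpha(\V)$ be $X$-generated. Suppose that $\V$ satisfies $u=v$, where $u,v\in\widehat{X^+}$ and $\psi_S(u)\neq\psi_S(v)$. Then there is a substitution $\sigma\colon X\to\widehat{X^+}$ such that $\psi_S\sigma(u)\neq\psi_S\sigma(v)$ and $\sigma(X)$ generates a finite subsemigroup of $F_X(\V)$.
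\end{lemma}
\begin{proof}
Take $T_0$ from Lemma~\ref{lem:generate}. For $T\in\V$ above $T_0$, let $C_T$ be the set of $\sigma$ such that $\psi_S\sigma(u)\neq\psi_S\sigma(v)$ and $\psi_T\sigma(X)$ generates a member of $(T_0)$. This is a closed subset of the compact space $(\widehat{X^+})^X$.

The semigroup $S\times_XT$ fails $u=v$ and $T$ satisfies it, so $\alpha_{g_T}\neq1$. Hence $\alpha_{g_T}=\alpha$, and so $S\in\alpha_{g_T}((T_0))$. It follows that $u=v$ fails in $Ug_T^{-1}$ for some $U\leq T$ with $U\in(T_0)$. The failure must occur in the first coordinate, so $C_T\neq\varnothing$.

The semigroups $T$ form a directed system, and $C_{T'}\subseteq C_T$ when $T'$ is above $T$. Hence some $\sigma$ lies in every $C_T$. The subsemigroup of $F_X(\V)$ generated by $\sigma(X)$ then satisfies all identities of $T_0$. Being finitely generated, it is finite.
\end{proof}

\begin{lemma}\label{lem:nil}
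Every atom $\alpha\neq1\vee\Sl$ of $\GMC^+$ moves an $\smi$ pseudovariety that does not contain $\N$.
\end{lemma}
\begin{proof}
The operator $\alpha$ moves some $\smi$ pseudovariety $\V$, and we may assume that $\N\subseteq\V$. Since $1\vee\Sl$ is an atom \cite[Theorem~4.8]{EJRS}, its meet with $\alpha$ is $1$. So $\alpha(\V)\not\subseteq\V\vee\Sl$. Thus some pseudoidentity $u=v$ of $\V$ with $\con(u)=\con(v)=X$ fails at the generators of an $X$-generated $S\in\alpha(\V)$.

Take $\sigma$ from Lemma~\ref{lem:finite}. As $\N\subseteq\V$, every word generates an infinite subsemigroup of $F_X(\V)$. So each $\sigma(x)$ is infinite, and $u=v$ fails in $S$ under an assignment $x\mapsto a_xe_xb_x$ with each $e_x$ idempotent.

Choose $T\in\V$ with $S\in\alpha((T))$. Replace $u$ and $v$ by words of content $X$ that define the same operations on $S\times T$. Choose $n\geq2$ so that all $n$th powers in $S\times T$ are idempotent. For each $x\in X$ take new letters $x_0,\dots,x_n$ and substitute
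\[
x\mapsto x_1x_0^nx_2\cdots x_n.
\]
The resulting identity holds in $T$. It fails in $S$, as one sees by assigning $a_x$ to $x_1$, $b_x$ to $x_n$, and $e_x$ to the other $x_i$. Both sides have length divisible by $n$. Replacing one factor $x_0^n$ by a suitable $x_0^{jn}$, we obtain an identity $u'=v'$ with sides of equal length and content that holds in $T$ and fails in $S$.

Either $u',v'$ are incomparable, or $v'\equiv\pi(u')$ for a permutation $\pi$. In the second case, replace $\pi$ by a power of prime power order for which the identity still fails in $S$. Now $\pv{u'=v'}$ is of type (i) or (ii). It contains $T$ and omits $S$, so $\alpha$ moves it.
\end{proof}

For the rest of this subsection, $\V$ is $\smi$ with $\N\not\subseteq\V$, and we use the notation of Definition~\ref{def:rigid}. When $F$ is finite, put $\alpha_\V=\alpha_f$. This operator moves $\V$, since $F^*$ fails $u=v$. We will repeatedly use the following observation.
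\begin{itemize}
\item[$(*)$] If $p=q$ holds in $U\leq F$ and fails in $Uf^{-1}$, then there is a substitution $\sigma\colon\con(pq)\to X^+$, whose values represent elements of $U$, such that $\sigma(p)=\sigma(q)$ is critical.
\end{itemize}
Indeed, one just lifts a failing assignment to words.

\begin{lemma}\label{lem:alphaV}
\begin{enumerate}
\item If $F$ is finite and $\beta\in\GMC^+$ moves $\V$, then $\alpha_\V\leq\beta$.
\item If $F$ is finite and $\alpha_\V$ moves $\W$, then $\W\subseteq\V$.
\item If an atom $\alpha$ of $\GMC^+$ moves $\V$, then $F$ is finite and $\alpha=\alpha_\V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $F^*\in\V^*\subseteq\beta(\V)$. Apply Lemma~\ref{lem:generate}(2) with $S=F^*$ and $T=F$.

(2) Some pseudoidentity of $\W$ fails in some $Uf^{-1}$ with $U\in\W$. By $(*)$, $\W$ satisfies a critical pseudoidentity of $\V$.

(3) Apply Lemma~\ref{lem:finite} to an $X$-generated $S\in\V^*$ that separates $u$ from $v$. Then $\sigma(u)=\sigma(v)$ is critical, so $\sigma$ permutes $X$ by Lemma~\ref{lem:standard}(4). Thus $X$ generates a finite dense subsemigroup of $F$, and $F$ is finite. Now use (1).
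\end{proof}

\begin{proposition}\label{prop:rigid}
If $F$ is finite, the following are equivalent.
\begin{enumerate}
\item[(a)] $\alpha_\V$ is an atom of $\GMC^+$.
\item[(b)] $\alpha_\V$ moves no $\smi$ pseudovariety other than $\V$.
\item[(c)] $\V$ is rigid.
\item[(d)] Every pseudoidentity that holds in some $U\leq F$ and fails in $Uf^{-1}$ holds in $\V$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a)$\Rightarrow$(b). Suppose that $\alpha_\V$ moves an $\smi$ pseudovariety $\V'$. By Lemma~\ref{lem:alphaV}(2), $\V'\subseteq\V$, so $\N\not\subseteq\V'$. Then $\alpha_\V=\alpha_{\V'}$ by part (3), and $\V\subseteq\V'$ by part (2).

(b)$\Rightarrow$(c). Suppose that $Uf^{-1}\notin(U)$. An $\smi$ pseudovariety containing $U$ and omitting $Uf^{-1}$ is moved by $\alpha_\V$, so it is $\V$. Hence $Uf^{-1}$ fails $u=v$. By $(*)$ and Lemma~\ref{lem:standard}(4), $U$ contains all the generators of $F$. This proves (R1).

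Suppose that $p=q$ violates (R2), and take $\sigma$ from $(*)$. Since $p$ is an isoterm for $\V$ and $\sigma(p)$ is not, $\sigma$ is not a renaming of $\con(p)=\con(q)$. By Lemma~\ref{lem:standard}(3), there is $r\in\{p,q\}$ such that $\sigma(r)$ is a renaming of $u$. Let $L$ be the $(F^*)$-class of $r$. Each $r'\in L$ has content $\con(r)$, and $\V^*$ satisfies $\sigma(r')=\sigma(r)$. By Lemma~\ref{lem:standard}(1), $\sigma(r')$ is a renaming of $u$, so $r'\prec u$. Thus $L$ is a finite set of isoterms for $\V$, and $A_L\in\V\cap(F^*)$. On the other hand $A_L\notin(F)$, because $L$ contains just one of $p,q$. An $\smi$ pseudovariety containing $F$ and omitting $A_L$ is therefore moved by $\alpha_\V$ and different from $\V$. This contradicts (b).

(c)$\Rightarrow$(d). Let $p=q$ hold in $U$ and fail in $Uf^{-1}$. Then $U=F$ by (R1), so $\con(p)=\con(q)$. Take $\sigma$ from $(*)$. We may assume that $\sigma(p)$ is a renaming of $u$. By (R2), so is $p$. Hence $\sigma$ is a renaming, and $p=q$ holds in $\V$.

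(d)$\Rightarrow$(a). Let $1<\beta\leq\alpha_\V$ in $\GMC^+$. There are a pseudovariety $\W$ and a pseudoidentity $p=q$ of $\W$ that fails in $\beta(\W)$. It then fails in some $Uf^{-1}$ with $U\in\W$. By (d) it holds in $\V$, so it is critical and $\W\subseteq\V$. Thus $\beta(\V)$ fails $p=q$, and $\beta$ moves $\V$. By Lemma~\ref{lem:alphaV}(1), $\beta=\alpha_\V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:nil} and~\ref{lem:alphaV}(3) and Proposition~\ref{prop:rigid}, the atoms other than $1\vee\Sl$ are exactly the $\alpha_\V$ with $\V$ rigid. Condition (R1) gives $\alpha_\V=P(F^*,F)$. The operators are distinct because $\V$ is the largest pseudovariety moved by $\alpha_\V$, while $1\vee\Sl$ moves $\N$.
\end{proof}

\subsection{Infinitely many atoms for $\GMC^+$}

\begin{theorem}\label{thm:infinite}
For every $m\geq0$, the pseudovariety
\[
\V=\pv{t_1\cdots t_m\,xyx=t_1\cdots t_m\,xyy}
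\]
is rigid of rank $m+2$. Hence $\GMC^+$ and $\PVRM^{(+)}$ have infinitely many atoms.
\end{theorem}
\begin{proof}
Call the two sides $u$ and $v$. They are incomparable, so $\V$ is of type (i) and the class of $u$ is $\{u,v\}$. By \cite[Theorem~5.3 and Lemma~5.18]{EJRS}, $\V$ is compact, so $F$ is finite.

We verify Proposition~\ref{prop:rigid}(d). Let $p,q,U,\sigma$ be as in $(*)$. By Lemma~\ref{lem:standard}(3), after permuting $X$ and possibly exchanging sides, we have $\sigma(p)\equiv u$ and $\sigma(q)\equiv v$.

Suppose that $\con(p)\neq\con(q)$. Then $U$ has trivial image in the free semilattice on $X$, so every value of $\sigma$ has content $X$. Since $y$ occurs once in $u$ and $x$ occurs once in $v$, the words $p,q$ are distinct letters. So $U$ is trivial, which is impossible because $u\neq u^2$ in $F$.

Thus $\con(p)=\con(q)$, and every value of $\sigma$ is a factor of both $u$ and $v$. As $yx$ is not a factor of $v$, the last letter of $p$ is sent to $x$. As $yy$ is not a factor of $u$, the last letter of $q$ is sent to $y$. Hence $x,y\in U$. Choose a map $\rho\colon\con(p)\to\{x,y\}$ with $\rho(p)\not\equiv\rho(q)$. These two words are equal in $F$, so $\rho(p)$ is not an isoterm for $\V$. Therefore $|p|\geq|u|$, and $\sigma$ sends letters to letters. Each letter of $X$ occurs exactly once in $u$ or exactly once in $v$, so $\sigma$ is injective. Hence $p=q$ holds in $\V$.
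\end{proof}

\subsection{Recognizing the atoms}
Every atom of $\GMC^+$ has the form $P(S,T)$; for $1\vee\Sl$, take $S$ to be the two-element semilattice and $T$ trivial. Two parts of Definition~\ref{def:rigid} are not visibly effective, namely the finiteness of $F$ and the maximality in type (iii). Nevertheless we have the following.

\begin{theorem}\label{thm:decide}
It is decidable, given finite semigroups $S$ and $T$, whether $P(S,T)$ is an atom of $\GMC^+$.
\end{theorem}

We use the effective solution of the restricted Burnside problem: the order of a finite $k$-generated group of exponent dividing $d$ is bounded by a computable function of $k$ and $d$; see \cite{VZ}. The first step in the next proof goes back to Rhodes \cite{Rho}.

\begin{lemma}\label{lem:bound}
Let $G$ be a finite $k$-generated semigroup whose subgroups have exponent dividing $d$. Suppose that $G$ has a minimal nontrivial congruence $\mu$ of index at most $n$. Then $|G|$ is bounded by a computable function of $k$, $d$ and $n$.
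\end{lemma}
\begin{proof}
Let $I$ be the least ideal containing all nonsingleton $\mu$-classes, and let $J$ be a $\mathcal J$-class of $G$ that is maximal in $I$. The restriction of $\mu$ to the (possibly empty) ideal $I\setminus J$, extended by equality, is a congruence strictly below $\mu$. It is therefore trivial, and so $|G\setminus J|\leq n$.

A product of generators that lies in $J$ is $\mathcal R$-equivalent to its shortest prefix lying in $J$. So $J$ has at most $r=k(n+1)$ $\mathcal R$-classes, and dually at most $r$ $\mathcal L$-classes. The Sch\"utzenberger group of $J$ has a set of at most $kr$ Schreier generators, and its exponent divides $d$. This bounds the size of the $\mathcal H$-classes of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
The finitely generated free objects of a compact pseudovariety are computable, and membership in it is decidable. We may assume that $S\notin(T)$. Then $P(S,T)$ and the pair $(T),(S\times T)$ determine each other, so equality of such operators is decidable. In particular we may assume that $P(S,T)\neq1\vee\Sl$.

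Suppose that $P(S,T)=\alpha_\V$ with $\V$ rigid. Then $(F)=(T)$ and $(F^*)=(S\times T)$, so $F=F_X((T))$. As $x^{|T|}$ is not an isoterm for $\V$, we have $|u|\leq|T|$. There is a word $v$ of content $X$ such that $u=v$ holds in $T$ and fails in $S$, and any such identity is critical.

So we consider each of the finitely many words $u$ of length at most $|T|$, up to renaming, and compute such a word $v$ if there is one. Put $X=\con(u)$, $\V=\pv{u=v}$ and $F=F_X((T))$. Let $\bar w\in\Z^X$ be the vector of letter counts of a word $w$, and let $d$ be the greatest common divisor of the entries of $\bar u-\bar v$. Then $\Z_n\in\V$ if and only if $n\mid d$. We discard $u$ if $d=0$, and otherwise make three tests.

\emph{Is $F_X(\V)=F$?} This fails exactly when some $X$-generated $G\in\V$ is above $F$, with the kernel of $G\to F$ a minimal nontrivial congruence. Lemma~\ref{lem:bound} leaves finitely many $G$ to examine. Assume that the answer is yes.

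\emph{Is $\V$ $\smi$, with $u$ the left side of a standard law?} Let $L\subseteq X^+$ be the regular language of words equal to $u$ in $F$. If $L$ is finite, we check whether $|u|\leq|v|$ and $u=v$ is of type (i) or (ii).

Suppose that $L$ is infinite. Call a finite semigroup $G\notin\V$ \emph{bad} if it satisfies $u=w$ for infinitely many $w\in L$. Equivalently, $G$ satisfies $u=w$ for some infinite $w$ in the $\V$-class of $u$. Thus $\V$ is of type (iii) for $u$ if and only if there is no bad semigroup. Whether a given $G$ is bad is decidable, since the words $w$ in question form a computable regular language.

A bad $G$ of least order is $X$-generated, and all its proper divisors lie in $\V$. In particular its proper quotients have at most $|F|$ elements. Unless $G$ is a cyclic group, its subgroups have exponent dividing $d$, and Lemma~\ref{lem:bound} bounds $|G|$. If $G$ is a cyclic group, then its order is at most $d^2$ or is a prime $\ell\nmid d$. To deal with these primes, compute $\{\bar w\mid w\in L\}$ as a finite union of sets $b+\mathbb Nc_1+\dots+\mathbb Nc_r$ with all $c_i\neq0$. Then $\Z_\ell$ is bad exactly when, for one of these sets with $r\geq1$, the element $\bar u-b$ is divisible by $\ell$ in $\Z^X/\langle c_1,\dots,c_r\rangle$. The Smith normal form shows that these $\ell$ form a finite or cofinite set of primes, and computes that set. So we can decide whether a bad semigroup exists.

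\emph{Is $\V$ rigid, with $P(F^*,F)=P(S,T)$?} If the first two answers are yes, then Theorem~\ref{thm:smi} gives $\V^*$, and hence $F^*$. Condition (R1) is a finite check. Condition (R2) says, for each of the finitely many $p\prec u$ up to renaming, that $p$ has a single preimage under $F_{\con(p)}((F^*))\to F_{\con(p)}((F))$. This too is a finite check.

By Theorem~\ref{thm:main}, $P(S,T)$ is an atom if and only if some $u$ passes all three tests.
\end{proof}

\section{Compact $\smi$ pseudovarieties}

The atoms of $\Cnt(\PV)^+$ correspond to the compact $\smi$ pseudovarieties \cite[Theorem~3.14]{EJRS}. No compact pseudovariety contains $\N$, so all of them appear in Theorem~\ref{thm:smi}.

\subsection{Rank at most two}

\begin{theorem}\label{thm:two}
The compact $\smi$ pseudovarieties of rank at most two are $\pv{xyx=xyy}$, $\pv{xyx=yyx}$ and $\pv{xyx=yxy}$.
\end{theorem}
\begin{proof}
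These three are compact by \cite[Section~5]{EJRS}. Let $\V$ be a compact $\smi$ of rank at most two. By Lemma~\ref{lem:standard}(5), a standard law $u=v$ has content $\{x,y\}$. There are infinitely many square-free words on three letters, and they cannot all be isoterms for $\V$. So one side of the law is a square-free word, which up to renaming is $xy$ or $xyx$.

Suppose that $\V$ is of type (iii), so that this side is $u$. Since $F_{\{x,y\}}(\V)$ is finite, the class of $u$ contains a word $w$ of content $\{x,y\}$ with $|w|\geq5$. We claim that it contains a word $a\theta(u)b$, longer than $u$, such that $\theta(x)$ and $\theta(y)$ have linearly independent vectors of letter counts. The word $w$ itself will do, unless $u\equiv xyx$ and $w$ is $x^iy^j$ or $y^jx^i$. In that case $w$ begins or ends with $z^3$ for a letter $z$, and $\V$ satisfies $z^3=z^{3+d}$ with $d=|w|-3$. So $z^du$ or $uz^d$ will do.

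Now form the sequence \eqref{eq:iterate}. For all but finitely many primes $\ell$, the recursion acts bijectively on vectors of letter counts modulo $\ell$. Then $\Z_\ell$ satisfies $u=u_j$ for infinitely many $j$. A limit point $w'$ of these $u_j$ is infinite, and maximality gives $\Z_\ell\in\pv{u=w'}=\V$. This contradicts compactness.

So $\V$ is of type (i) or (ii). The law is not balanced, as otherwise $\V$ would contain all cyclic groups. This excludes $xy$ as a side. So one side is $xyx$, and the other is one of $yxy$, $xy^2$, $y^2x$, $x^2y^2$, $y^2x^2$. We must rule out the last two. Each implies $x^3=x^4$, and also $x^2e=x^3e$ for every idempotent $e$. Indeed, $xyx=x^2y^2$ gives $xex=x^2e$ and $exe=ex^2$, so
\[
x^2e=xexe=xex^2=x^2ex=x^3e,
\]
while $xyx=y^2x^2$ gives $x^2e=exe$, and so $x^2e=ex^2e=x^4e=x^3e$.

Let $S\in\V$, let $n>|S|$ and let $s_1,\dots,s_n\in S$. Two of the products $s_1^2\cdots s_i^2$ coincide, so one of them is fixed on the right by an idempotent $e$. Cubes are idempotent, so working from right to left we get $s_1^2\cdots s_i^2=s_1^3\cdots s_i^3e$. This element is fixed on the left by $s_1$. Hence $S$ satisfies
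\begin{equation}\label{eq:squares}
x_1^2x_2^2\cdots x_n^2=x_1^3x_2^2\cdots x_n^2.
\end{equation}
By Fact~\ref{fact:syn}, however, the $\V$-class of the left side consists only of the words obtained from it by replacing disjoint factors $x_i^2x_{i+1}^2$ by $x_ix_{i+1}x_i$ (for the first law) or by $x_{i+1}x_ix_{i+1}$ (for the second). So $\V$ fails \eqref{eq:squares}, and $\V\neq(S)$.
\end{proof}

\subsection{$\pv{xyzx=xyzyz}$}

\begin{theorem}\label{thm:new}
For every $m\geq0$, the pseudovariety
\[
\pv{t_1\cdots t_m\,xyzx=t_1\cdots t_m\,xyzyz}
\]
is a compact $\smi$ of rank $m+3$. It cannot be defined by an identity whose sides have equal length.
\end{theorem}

Let $\sim$ be the fully invariant congruence generated by $xyzx=xyzyz$. An elementary \emph{step} exchanges factors $ABA$ and $ABB$, where $|A|\geq1$ and $|B|\geq2$. Note that $x^4\sim x^5$.

\begin{lemma}\label{lem:far}
Let $W\equiv w_1\cdots w_n$, where the $w_i$ are letters and $n\geq4$. If $1\leq j\leq n-2$ and $Z\in\con(W)^*$, then $Ww_jZ\sim Ww_1$.
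\end{lemma}
\begin{proof}
For letters $a,z$ and a possibly empty word $Y$, we have
\[
zYa^4z\sim zYa^4Ya^4\sim zYa^4,
\]
using $Ya^4Y\sim Ya^8$. Hence $Wa^4Z\sim Wa^4$ for all $Z\in\con(W)^*$.

Let $2\leq j\leq n-2$. Suppose that $W'$ has $W$ as a prefix, and let $B$ be the part of $W'$ after position $j$. Then $W'w_j\sim W'B\sim W'w_{j-1}w_j$. Applying this four times gives $Ww_j\sim Ww_{j-1}^4w_j\sim Ww_{j-1}^4$, and so $Ww_jZ\sim Ww_j$. The same then holds for $j=1$, because $Ww_1\sim Ww_2\cdots w_n\sim Ww_2$. Finally, $Ww_j\sim Ww_{j-1}w_j\sim Ww_{j-1}$ for $2\leq j\leq n-2$.
\end{proof}

Write a word as $y_1g_1\cdots y_ng_n$, where the $y_i$ are the first occurrences of its letters. We call the possibly empty words $g_i$ its \emph{gaps}. For $i\geq2$, call $g_i$ \emph{short} in the following four cases: $g_i$ is empty; $g_i\equiv y_i$; $g_i\equiv y_i^2$; or $g_i\equiv y_{i-1}$ and $g_{i-1}$ is empty. Otherwise call it \emph{long}. The \emph{type} of a short gap is the case it falls under. The type of a long gap records whether it begins with $y_i$.

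\begin{lemma}\label{lem:invariants}
Two words are $\sim$-equivalent if and only if they have the same sequence $y_1,\dots,y_n$, their prefixes preceding $y_4$ \textup(the whole words, if $n\leq3$\textup) are equivalent, and their $i$th gaps have the same type for all $i\geq4$. The types of the second and third gaps are also $\sim$-invariant.
\end{lemma}
\begin{proof}
Call an occurrence of a letter \emph{far} if the same letter occurs at least three places earlier. A step replaces a nonempty factor of one gap, namely the final $A$ or $B$, by a nonempty word in letters that have already occurred. So it preserves $y_1,\dots,y_n$, the set of empty gaps, and the class of each prefix $y_1g_1\cdots y_ig_i$.

The final $A$ of $ABA$ begins with a far occurrence. The final $B$ of $ABB$ has length at least two and directly follows a copy of itself. Neither can lie in a short gap. Nor can either begin at the first position of a gap $g_i$ that starts with $y_i$. Since steps are reversible, they preserve types.

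For the converse we work from left to right. Let $P\equiv y_1g_1\cdots y_i$ with $i\geq4$, and put $a\equiv y_{i-1}$ and $b\equiv y_i$. It suffices to show, for a long $i$th gap $g$, that $Pg\sim Pby_1$ if $g$ begins with $b$, and $Pg\sim Py_1$ otherwise. By Lemma~\ref{lem:far}, a suffix of $g$ that begins with a far occurrence may be replaced by $y_1$. The only occurrences in $g$ that are not far are $b$ in the first or second position, and $a$ in the first position when $g_{i-1}$ is empty.

If $g$ begins with $b$, then $Pg$ is therefore equivalent to $Pby_1$ or $Pbby_1$. Let $P$ end in $cb$, where $c$ is a letter. The step $c(bb)(bb)\sim c(bb)c$ gives
\[
Pbby_1\sim Pbbb\sim Pbc\sim Pby_1.
\]
If $g$ begins with a far occurrence, we are done. In the remaining case $P$ ends in $cab$ for a letter $c$, the gap $g$ begins with $a$, and $|g|\geq2$. If $g\equiv abZ$, then $Pg\sim PcZ\sim Py_1$. Otherwise the second letter of $g$ is far, and the step $a(ba)a\sim a(ba)(ba)$ gives
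\[
Pg\sim Pay_1\sim Paa\sim Paba\sim Py_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:new}]
The right side of the law is longer than the left, and has no two equal letters at distance three or more. So the sides are incomparable and the pseudovariety is of type (i). By Lemma~\ref{lem:standard}(3), every identity that defines it is a renaming of the given one, up to the order of the sides.

For compactness we show that the variety defined by the law is locally finite, and that any two inequivalent words remain inequivalent under some map of their letters to four letters. The variety is then generated by its finite free semigroup of rank four.

Let $m=0$. By Lemma~\ref{lem:far}, every gap can be shortened to at most four letters, which gives local finiteness. Two inequivalent words differ in one of the invariants of Lemma~\ref{lem:invariants}.
\begin{itemize}
\item If their sequences of first occurrences first differ at place $i$, take $y_i$ from one of them. Keep $y_i$, send $y_1,\dots,y_{i-1}$ to one new letter, and send the rest to another.
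\item If their prefixes preceding $y_4$ are inequivalent, keep $y_1,y_2,y_3$ and identify the rest.
\item If their $i$th gaps differ in type, keep $y_{i-1}$ and $y_i$, send all earlier $y_j$ to one new letter, and send all later $y_j$ to another. The third gaps of the images then differ in type.
\end{itemize}

For $m>0$ we argue as in \cite[Lemma~5.18]{EJRS}. Two distinct words are equivalent exactly when they have the form $pw$ and $pw'$ with $|p|=m$ and $w\sim w'$. Local finiteness follows. If one of two distinct words has length at most $m$, or if they differ in their first $m$ letters, then a suitable map to two letters keeps them inequivalent. Otherwise apply the case $m=0$ to $w$ and $w'$, and extend the map arbitrarily.
\end{proof}

Theorems~\ref{thm:smi} and~\ref{thm:two} reduce the request in \cite{EJRS} for a description of all compact $\smi$ pseudovarieties to the first question below, which we have not solved.

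\begin{problem}
\begin{enumerate}
\item Which pseudovarieties of rank at least three in Theorem~\ref{thm:smi} are compact? In particular, can one of type (iii) be compact?
\item Does Theorem~\ref{thm:decide} hold with $\Cnt(\PV)^+$ in place of $\GMC^+$?
\end{enumerate}
\end{problem}

\begin{thebibliography}{9}

\bibitem{Alm} J.~Almeida, \emph{Finite Semigroups and Universal Algebra}, World Scientific, Singapore, 1994.

\bibitem{AK} J.~Almeida and O.~Kl\'ima, Representations of relatively free profinite semigroups, irreducibility, and order primitivity, arXiv:1509.01389.

\bibitem{EJRS} A.~Egri-Nagy, M.~Jackson, J.~Rhodes and B.~Steinberg, On the atoms of algebraic lattices arising in $q$-theory, arXiv:1601.01011. Statements and numbering are cited from the arXiv version.

\bibitem{LR} E.~W.~H. Lee and J.~Rhodes, Join irreducible pseudovarieties of dimension six, \emph{J. Comb. Algebra} \textbf{10} (2026), 335--363.

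\bibitem{LRS} E.~W.~H. Lee, J.~Rhodes and B.~Steinberg, Join irreducible semigroups, arXiv:1702.03753.

\bibitem{Rho} J.~Rhodes, A homomorphism theorem for finite semigroups, \emph{Math. Systems Theory} \textbf{1} (1967), 289--304.

\bibitem{RS} J.~Rhodes and B.~Steinberg, \emph{The $\mathfrak q$-theory of Finite Semigroups}, Springer Monographs in Mathematics, Springer, 2009.

\bibitem{SVV} L.~N. Shevrin, B.~M. Vernikov and M.~V. Volkov, Lattices of semigroup varieties, \emph{Russian Math. (Iz. VUZ)} \textbf{53} (2009), no.~3, 1--28.

\bibitem{VZ} M.~Vaughan-Lee and E.~I. Zel'manov, Bounds in the restricted Burnside problem, \emph{J. Austral. Math. Soc. Ser.~A} \textbf{67} (1999), 261--271.

\end{thebibliography}

\end{document}
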